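\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,parskip,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cfl}{\textsc{CFL}\xspace}
\newcommand{\ucfl}{\textsc{U-CFL}\xspace}
\newcommand{\ucflo}{\textsc{U-CFL-O}\xspace}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\E}{\mathbb{E}}
\let\epsilon=\varepsilon

\title{A $9/4$-Approximation for Uniform-Cost Capacitated Facility Location, with or without Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider metric facility location with arbitrary hard capacities and a common opening cost. We give a randomized algorithm with approximation ratio $5/3+\ln(16/9)<2.243$. The same ratio holds, up to an additive $\epsilon$, when a prescribed number of clients may be left unserved. Neither algorithm violates a capacity or the outlier budget. The best previous ratio for both problems was $3+\epsilon$, due to Friggstad and Wu (2026), and it is tight for their local search.

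Our algorithm rounds a linear program to a set of \emph{hubs}, through which capacity can be rented at a linear price, and then buys facilities greedily. The main step is a new guarantee for a known iterative rounding procedure: clients can be assigned to facilities near the hubs while keeping their fractional assignments in expectation.
\end{abstract}

\section{Introduction}
An instance of \textsc{Capacitated Facility Location} (\cfl) consists of clients $V_C$ and facilities $V_F$, together forming $n$ points of a metric $d$. Facility $i$ costs $f_i$ to open, can be opened at most once, and can then serve up to $u_i$ clients. For $S\subseteq V_F$, let $\cost(S)$ be the opening cost of $S$ plus the least total distance of an assignment of the clients to $S$ that respects the capacities. We seek a set of minimum cost.

This paper concerns \ucfl, the case in which every $f_i$ equals the same number $f$ while the capacities remain arbitrary. We also study its extension \ucflo, in which up to $z$ clients, the \emph{outliers}, may be left unassigned at no charge. In both problems $\cost(S)$ can be computed by minimum-cost flow.

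Friggstad and Wu~\cite{FW} gave a $(3+\epsilon)$-approximation for both problems by multiple-swap local search. They also showed that their local optima can cost three times the optimum.

\subsection{Our Results and Techniques}
Let $\rho:=5/3+\ln(16/9)<2.243$.

\begin{theorem}\label{thm:ucfl}
\ucfl has a randomized $\rho$-approximation algorithm.
\end{theorem}
\begin{theorem}\label{thm:ucflo}
For every fixed $\epsilon>0$, \ucflo has a randomized $(\rho+\epsilon)$-approximation algorithm.
\end{theorem}

The algorithms always return feasible solutions and run in expected polynomial time. The ratios refer to expected cost. By Markov's inequality, the best of $O(n)$ runs is within a factor $9/4$ of the optimum with probability at least $1-2^{-n}$.

Suppose that we pay $f$ for each member of a set $H$ of hubs. We may then treat the capacity of any facility $i$ as available for rent at the unit price $f/u_i+2d(i,H)$, because the load rented near a hub can be repacked so that at most one facility is partly filled. Once $H$ is fixed, we only have to decide which facilities to buy instead of rent. Greedy augmentation does this well, and it reduces the rented opening cost along with the connection cost.

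The difficulty is to find hubs for which renting everything is already cheap. We choose them with the iterative rounding of Byrka, Guo, Hu, Li, Wan, and Wang~\cite{BGH}. Their analysis places a hub within expected distance $2D$ of a client of fractional connection cost $D$. We strengthen this as follows. The client can choose a facility, \emph{distributed exactly as in the LP solution}, whose expected distance from the hubs is at most $D$. Keeping the distribution controls the rent $f/u_i$. A variant of this statement, together with LP duality, lets us respect every capacity in every outcome. For outliers, we weaken the most influential rounding steps until the number of served clients is concentrated.

\subsection{Previous Work}
The successive ratios for \ucfl were $5$ by Levi, Shmoys, and Swamy~\cite{LSS}, $4.562$ by Aardal et al.~\cite{ABGL}, $4$ by Kao~\cite{Kao}, about $3.732$ by Dabas, Garg, and Gupta~\cite{DGG}, and $3+\epsilon$~\cite{FW}. For \ucflo they were about $6.372$~\cite{DGG} and $3+\epsilon$~\cite{FW}. With general opening costs, the best ratios are $5+\epsilon$ without outliers~\cite{BGG} and $60/11+\epsilon$ with them~\cite{Dabas}. Without capacities, the hardness threshold $1.463\ldots$ of Guha and Khuller~\cite{GK} has recently been matched~\cite{OAI,HMM}.

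Several of our ingredients are known. Gathering demand at centres and paying for one fractional facility per centre appears in~\cite{LSS,ABGL}. The unit price $f/u_i$ is standard for soft capacities~\cite{MYZ}. Greedy augmentation comes from~\cite{GK,CG}, and Lemma~\ref{lem:add} is the usual analysis of an add operation (see, e.g.,~\cite{PTW}). The potential in Lemma~\ref{lem:label} adapts the one in~\cite{BGH}. Byrka et al.~\cite{BGH2} split large rounding steps in order to control the number of open facilities, which is similar in spirit to Section~\ref{sec:outliers}.

\section{The Algorithm for \ucfl and the Hub Problem}\label{sec:alg}
The lemmas in this section hold for every integer $z$ with $0\le z<|V_C|$, and \ucfl is the case $z=0$. We assume that the instance is feasible and that the capacities are positive integers. We also assume $f>0$, since otherwise it is optimal to open every facility. Fix an optimal solution $S^*$ serving exactly $|V_C|-z$ clients. Let $F^*=f|S^*|$ be its opening cost and $C^*$ its connection cost. For a vector $w$ we write $w(U)=\sum_{i\in U}w_i$.

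\medskip\noindent{\bf The Hub Problem}\\
A \emph{fractional assignment} is a vector $x\ge0$ with $\sum_i x_{ij}\le1$ for each client $j$, with $\sum_{i,j}x_{ij}=|V_C|-z$, and with loads $\ell_i:=\sum_jx_{ij}\le u_i$. For a nonempty set of hubs $H\subseteq V_F$ and a set $S\subseteq V_F$ of bought facilities, define
\[
\val_H(S)=\min_x\ \sum_{i,j}d(i,j)x_{ij}+\sum_{i\notin S}\ell_i\Big(\frac f{u_i}+2d(i,H)\Big),
\]
where $x$ ranges over fractional assignments. This is a minimum-cost flow problem.

\begin{lemma}\label{lem:pack}
Given $H$ and $S$, we can find in polynomial time a feasible solution of cost at most $f|H|+f|S|+\val_H(S)$.
\end{lemma}
\begin{proof}
Let $x$ attain $\val_H(S)$. Open $S$, and group the remaining facilities by their nearest hub. In the group of a hub $h$, redistribute the total load by filling facilities to capacity in nondecreasing order of $f/u_i+d(i,h)$. The new loads $\ell'$ minimize $\sum_i\ell'_i(f/u_i+d(i,h))$ among capacity-respecting loads with this total, and at most one facility is partly filled.

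Open the facilities with $\ell'_i>0$, and move the load to them through $h$. The opening cost and the additional distance for the group sum to at most
\[
f+\sum_i\ell'_i\Big(\frac f{u_i}+d(i,h)\Big)+\sum_i\ell_i\,d(i,h)
\le f+\sum_i\ell_i\Big(\frac f{u_i}+2d(i,h)\Big).
\]
By flow integrality, the open facilities admit an integral assignment that is no more expensive.
\end{proof}

\begin{lemma}\label{lem:add}
$\sum_{i\in S^*-S}\big(\val_H(S)-\val_H(S\cup\{i\})\big)\ge\val_H(S)-C^*$.
\end{lemma}
The standard proof is in Appendix~\ref{app:add}.

\begin{lemma}\label{lem:greedy}
Given $H$, we can find in polynomial time a feasible solution whose cost, for every $R\ge1$, is at most
\[
f|H|+\frac{\val_H(\emptyset)}R+\Big(1-\frac1R\Big)C^*+F^*\ln R.
\]
\end{lemma}
\begin{proof}
Start with $S=\emptyset$, and repeatedly add a facility that decreases $\val_H(S)$ the most, until $S=V_F$. Apply Lemma~\ref{lem:pack} to the set in this sequence that minimizes $f|S|+\val_H(S)$.

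Let $g(S)=\val_H(S)-C^*$ and $\psi(g)=\min_{R\ge1}(g/R+F^*\ln R)$. The function $\psi$ is concave. It equals $g$ for $g\le F^*$, and it has derivative $F^*/g$ for $g>F^*$. While $g(S)>F^*$, Lemma~\ref{lem:add} shows that a step decreases $g$ by at least $g/|S^*|=fg/F^*$. By concavity, such a step decreases $\psi(g)$ by at least $f$.

Since $g(V_F)\le0$, the sequence contains a first set $S$ with $g(S)\le F^*$. It satisfies
\[
f|S|+g(S)=f|S|+\psi(g(S))\le\psi(g(\emptyset))\le g(\emptyset)/R+F^*\ln R.\qedhere
\]
\end{proof}

\medskip\noindent{\bf Choosing the Hubs}\\
Set $\theta=25/27$. From now on, $(x,y)$ denotes an optimal solution to
\begin{equation}\label{eq:lp}
\begin{aligned}
\min\quad&\theta f\sum_iy_i+\sum_{i,j}d(i,j)x_{ij}\\
\text{s.t.}\quad&\sum_ix_{ij}\le1,\qquad \sum_{i,j}x_{ij}=|V_C|-z,\qquad
\sum_jx_{ij}\le u_iy_i,\qquad 0\le x_{ij}\le y_i\le1.
\end{aligned}
\end{equation}
Let $F=f\sum_iy_i$ and $C=\sum_{i,j}d(i,j)x_{ij}$. Then $\theta F+C\le\theta F^*+C^*$.

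The procedure {\bf select}$(w,H_0)$ takes masses $w\in[0,1]^{V_F}$ and an initial set of hubs $H_0$. It starts with $H=H_0$ and $U=U_0:=\{i:w_i>0\}-H_0$. It also uses a dummy element $\infty$ of mass $w_\infty=1$, infinitely far from every facility. While $U\ne\emptyset$, it performs the following iteration.
\begin{enumerate}
\item For each $i\in U$, order $U\cup\{\infty\}$ by nondecreasing distance from $i$, with $i$ first. Let $\kappa_{ik}\in[0,1]$ be the fraction of $w_k$ lying within the first unit of mass in this order. Thus $\kappa_{ii}=1$ and $\sum_kw_k\kappa_{ik}=1$.
\item Take numbers $M_k\ge1$, which may depend on $U$, and let $\Lambda=\sum_{k\in U\cup\{\infty\}}w_kM_k$. Draw a \emph{pivot} $k\in U\cup\{\infty\}$ with probability $w_kM_k/\Lambda$. If $k\ne\infty$, add $k$ to $H$.
\item Remove each $i$ from $U$ independently with probability $\kappa_{ik}/M_k$.
\end{enumerate}
An iteration removes each $i\in U$ with probability exactly $1/\Lambda$. Each member of $U_0$ is removed once, so for every vector $b$,
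\begin{equation}\label{eq:time}
\E\Big[\sum_{\text{iterations}}\frac{b(U)}\Lambda\Big]=b(U_0).
\end{equation}

The algorithm for \ucfl solves \eqref{eq:lp}, runs {\bf select}$(y,\emptyset)$ with all $M_k=1$, and applies Lemma~\ref{lem:greedy} to the resulting hubs. Here $\Lambda\le n+1$, so the expected number of iterations is polynomial. Other choices of $w$, $H_0$, and $M_k$ are needed only for outliers.

\section{\ucfl Analysis}\label{sec:analysis}
An iteration adds a hub with probability at most $y(U)/\Lambda$. Hence \eqref{eq:time} gives $\E[f|H|]\le F$. The main task is to prove the following bound.

\begin{theorem}\label{thm:rent}
$\E[\val_H(\emptyset)]\le F+3C+\frac15(\theta F+C)$.
\end{theorem}

Given this, take $R=16/9$. Since $R+1=3\theta$,
\begin{equation}\label{eq:combine}
\E\Big[f|H|+\frac{\val_H(\emptyset)}R\Big]\le\frac{3+\frac15}{R}(\theta F+C)\le\frac95(\theta F^*+C^*).
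\end{equation}
By Lemma~\ref{lem:greedy}, the expected cost of the solution is at most
\[
\Big(\frac53+\ln\frac{16}9\Big)F^*+\Big(\frac95+\frac7{16}\Big)C^*\le\rho\cdot\cost(S^*),
\]
which proves Theorem~\ref{thm:ucfl}.

\subsection{Assigning One Client}
The next lemma applies to any run of {\bf select}$(w,H_0)$. We use the symbol $\perp$ for ``unserved''. For a measure $P$ on $V_F\cup\{\perp\}$, write $d(P,H)=\sum_{i\in V_F:P_i>0}P_i\,d(i,H)$, where $d(i,\emptyset)=\infty$.

\begin{lemma}\label{lem:label}
Fix a client $j$ and write $d_i=d(i,j)$. Let $p$ be a probability distribution on $V_F\cup\{\perp\}$ with $p_i\le w_i$ for all $i\in V_F$.
\begin{enumerate}
\item[(a)] There is a random distribution $P$, defined jointly with the run, such that $\E[P]=p$ and
\[
\E[d(P,H)]\le\sum_{i\in V_F}\Big(1-\frac{w_i}{2-p_i}\Big)p_id_i.
\]
\item[(b)] Suppose $p_\perp=0$, and let $a$ be a facility with $p_a<1$. Let $\bar p$ be $p$ conditioned on avoiding $a$. There is a random distribution $Q$ such that $\E[Q]=\bar p$ and
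\[
\E[d(Q,H)]\le\sum_{i\ne a}\bar p_id_i+\Big(1+\frac{1-w_a}{2-w_a}\Big)p_ad_a.
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of (a)]
We maintain a distribution $\pi$ alongside the run, using private coins that do not affect the run. It has the form $\pi=p|_T+\nu$, where $T\subseteq U$ is a set of \emph{pending} facilities and $\nu$ is a \emph{settled} measure. Write $m=p(T)$, so that $\nu$ has total mass $1-m$. Initially $T=U_0$ and $\pi=p$. At the end $T=\emptyset$, and we let $P=\pi$. The \emph{rate} of an event in an iteration is $\Lambda$ times its probability given the past.

\emph{The update.} If the pivot $k$ lies in $T$, declare a \emph{hit} with probability $p_k/(w_kM_k)$, independently of the removals. A hit by $k$ therefore has rate $p_k$. After such a hit, set $T=\emptyset$ and let $\nu$ be the unit mass $\mathbf e_k$ at $k$.

To describe the other case, fix $i\in T$. The rate at which $i$ is removed together with a hit by $k$ is $h_{ik}:=p_k\kappa_{ik}/M_k$ for $k\in T$. Put $h_{ik}=0$ for $k\notin T$, and let $h_i=\sum_kh_{ik}\le m$. The rate at which pivot $k$ removes $i$ without a hit is
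\[
r_{ik}:=w_k\kappa_{ik}-h_{ik},\qquad\text{and}\qquad\sum_kr_{ik}=1-h_i.
\]
Let $(r'_{ik})_k$ consist of the first $m-h_i$ units of $(r_{ik})_k$ in the order used by $i$. Exactly $1-m$ units are left over.

If pivot $k$ removes $i$ and there is no hit, delete $i$ from $T$. Settle the fraction $r'_{ik}/r_{ik}$ of its mass $p_i$ at $i$ itself. Settle the rest in proportion to the measure $\nu$ from the start of the iteration. When $m=1$ there is no rest.

\emph{The marginals.} Let $\Delta$ denote the change in one iteration. Conditioned on the past,
\[
\Lambda\,\E[\Delta\pi]=\big(p|_T-m\pi\big)+\sum_{i\in T}p_i\big(\nu-(1-m)\mathbf e_i\big)=0.
\]
Thus $\pi$ is a bounded martingale, and $\E[P]=p$.

\emph{The cost of settling in place.} Compare $(r'_{ik})_k$ with the measure that puts $p_k-h_{ik}$ on each $k\in T$. Both have total mass $m-h_i$. We claim that $r'$ has at least as much mass on every prefix of the order used by $i$. The $r'$-mass of a prefix is the smaller of its $r$-mass and $m-h_i$. If $\kappa_{ik}=1$ throughout the prefix, the claim follows from $w_k\ge p_k$. Otherwise the prefix contains all of $r$, and hence all of $r'$.

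We can therefore match the two measures so that $r'$-mass at $k$ is matched only to elements $k'\in T$ that come no earlier than $k$. In particular, $r'_{i\infty}=0$. If $k\ne i$, then $k'\ne i$ and $d(i,k)\le d(i,k')\le d_i+d_{k'}$. With $\phi_i=\sum_{k\ne i}r'_{ik}$ and $g_i=h_i-h_{ii}$, we obtain
\begin{align}
\sum_kr'_{ik}\,d(i,k)&\le\phi_id_i+\sum_{k\in T-i}(p_k-h_{ik})d_k,\label{eq:stay}\\
\phi_i&\le\min\{1-w_i,\ m-p_i\}-g_i.\label{eq:phi}
\end{align}
The first bound in \eqref{eq:phi} follows from $r'\le r$, and the second from the matching.

\emph{The potential.} For coefficients $\eta_i\ge0$, let
\[
\Phi=d(\nu,H)+\sum_{i\in T}\eta_ip_id_i.
\]
This is bounded, because mass is settled at a facility only when $H\ne\emptyset$. Adding a hub cannot increase it. Hits have total rate $m$ and reset it to zero. Mass settled in place at $i$ by pivot $k$ is within distance $d(i,k)$ of a hub. Hence
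\[
\Lambda\,\E[\Delta\Phi]\le-m\Phi+\sum_{i\in T}p_i\Big(d(\nu,H)+\sum_kr'_{ik}\,d(i,k)-(1-h_i)\eta_id_i\Big).
\]
The terms involving $d(\nu,H)$ cancel. Put $L_i=1+m-p_i-g_i$, and note that $L_i\le1+m-h_i$ because $h_{ii}\le p_i$. Applying \eqref{eq:stay} and collecting the coefficient of each $d_i$ gives
\begin{equation}\label{eq:drift}
\Lambda\,\E[\Delta\Phi]\le\sum_{i\in T}p_id_i\big[\phi_i+m-p_i-\eta_iL_i\big]-\sum_{i\in T}\sum_{k\in T-i}p_ih_{ik}d_k.
\end{equation}
By \eqref{eq:phi}, $\phi_i+m-p_i\le L_i-w_i$. Since $0\le L_i\le2-p_i$, the bracket is nonpositive whenever $\eta_i\ge1-w_i/(2-p_i)$. Choose each $\eta_i$ equal to this value. Then $\Phi$ is a bounded supermartingale. It starts at the claimed bound and ends at $d(P,H)$.
\end{proof}

\begin{proof}[Proof of (b)]
Use the same construction, except for the response to a hit by $a$. After that hit, move all of $\nu$ to $a$, settle the mass $p_a$ at $a$, and delete $a$ from $T$. Every other pending facility removed in this iteration leaves $T$ and is settled in place. The remaining ones stay pending. In the potential, take $\eta_a=(1-w_a)/(2-w_a)$ and $\eta_i=1$ for $i\ne a$.

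When $a\notin T$, the calculations in (a) give $\E[\Delta\pi]=0$ and $\E[\Delta\Phi]\le0$. Suppose that $a\in T$. A hit by $a$ now leaves the mass of $T-a$ where it is, so
\begin{equation}\label{eq:bias}
\Lambda\,\E[\Delta\pi_i]=p_ap_i\cdot\mathbf 1[i\in T]\qquad\text{for }i\ne a.
\end{equation}
After this hit, $\Phi$ is at most $\sum_{i\in T-a}p_i\big(d_i+d_a\mathbf 1[i\text{ is removed}]\big)$ instead of zero. We must therefore add $\sum_{i\in T-a}p_i(p_ad_i+h_{ia}d_a)$ to the right side of \eqref{eq:drift}. The terms $p_ih_{ia}d_a$ are cancelled by the double sum there.

The brackets in \eqref{eq:drift} for $i\ne a$ are still nonpositive. For $a$, inequality \eqref{eq:phi} gives $L_a\ge1+\phi_a$ and $\phi_a\le1-w_a$. Thus $\eta_aL_a\ge\eta_a(1+\phi_a)\ge\phi_a$, and the bracket for $a$ is at most $m-p_a$. It follows that
\[
\Lambda\,\E[\Delta\Phi]\le\sum_{i\in T-a}p_ap_i(d_i+d_a)=\sum_{i\ne a}\Lambda\,\E[\Delta\pi_i]\,(d_i+d_a).
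\]
Let $\Phi_0$ be the initial potential and $P$ the final value of $\pi$. Dividing by $\Lambda$ and summing over the iterations yields
\[
\E[d(P,H)]\le\Phi_0+\sum_{i\ne a}(\E[P_i]-p_i)(d_i+d_a).
\]

By \eqref{eq:bias} and \eqref{eq:time}, we have $\E[P_i]\le p_i(1+p_a)\le\bar p_i$ for $i\ne a$. The shortfalls $\bar p_i-\E[P_i]$ sum to $\E[P_a]$. Obtain $Q$ from $P$ by distributing $P_a$ in proportion to these shortfalls. Then $\E[Q]=\bar p$. Since $d(i,H)\le d_i+d_a+d(a,H)$,
\[
\E[d(Q,H)]\le\Phi_0+\sum_{i\ne a}(\bar p_i-p_i)(d_i+d_a)=\sum_{i\ne a}\bar p_id_i+(1+\eta_a)p_ad_a.\qedhere
\]
\end{proof}

\subsection{Respecting the Capacities}
Applying Lemma~\ref{lem:label}(a) to each client would respect the capacities only in expectation. We will ensure that client $j$ never sends more than $x_{ij}/y_i$ to facility $i$. This suffices, since $\sum_jx_{ij}/y_i\le u_i$. Facilities with $y_i=0$ are not used.

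Write each vector $(x_{ij})_i$ as a convex combination of at most $n+1$ vertices of the polytope $\{v:0\le v\le y,\ \sum_iv_i\le1\}$. This can be done in polynomial time. Call these vertices the \emph{pieces} of $j$. For a piece $v$ of $j$, let $\omega_v>0$ be its coefficient and let $D_v=\sum_iv_i\,d(i,j)$. Summing over the pieces of all clients gives $\sum_v\omega_vD_v=C$.

There are two kinds of pieces. A \emph{plain} piece has $v_i\in\{0,y_i\}$ for all $i$. An \emph{anchored} piece has $\sum_iv_i=1$ and exactly one coordinate $a$, its \emph{anchor}, with $0<v_a<y_a$. Let $A_v=d(a,j)$ for an anchored piece of $j$, and $A_v=0$ for a plain piece.

\begin{lemma}\label{lem:piece}
Suppose {\bf select} is run with $w\ge y$. For each piece $v$ with $\sum_iv_i=1$, there is a random distribution $X^v$ on $V_F$ such that $X^v_i\le v_i/y_i$ always holds, $\E[X^v]=v$, and
\[
\E[d(X^v,H)]\le D_v+A_v/10.
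\]
\end{lemma}
\begin{proof}
For a plain piece, apply Lemma~\ref{lem:label}(a) with $p=v$. The resulting distribution is supported on facilities with $v_i/y_i=1$.

Now let $v$ be a piece of $j$ with anchor $a$. Write $t=y_a$, $s=v_a/t$, and $\eta=(1-t)/(2-t)$. Let $\bar v$ be $v$ conditioned on avoiding $a$, and let $\bar d=\sum_i\bar v_i\,d(i,j)$. Thus $D_v=(1-st)\bar d+stA_v$.

Let $P$ come from Lemma~\ref{lem:label}(a) with $p=t\,\mathbf e_a+(1-t)\bar v$. This choice is allowed because $(1-t)\bar v\le v\le w$. Let $Q$ come from Lemma~\ref{lem:label}(b) with $p=v$. Set
\[
X^v=sP+(1-s)Q.
\]
Then $\E[X^v]=v$. We have $X^v_a\le s$ because $Q_a=0$, and every other facility in the support has $v_i/y_i=1$. Using $w_a\ge t$,
\begin{align*}
\E[d(X^v,H)]&\le s\big((1-t)\bar d+2\eta tA_v\big)+(1-s)\big(\bar d+(1+\eta)stA_v\big)\\
&=D_v+st\big(3\eta-s(1+\eta)\big)A_v.
\end{align*}
Maximizing over $s$ and then using $t(1-t)\le1/4$, we bound the last coefficient by
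\[
\frac{9t\eta^2}{4(1+\eta)}=\frac{9t(1-t)^2}{4(2-t)(3-2t)}\le\frac{9(1-t)}{16(2-t)(3-2t)}\le\frac1{10}.
\]
The final inequality is equivalent to $16t^2-11t+3\ge0$, and this quadratic has negative discriminant.
\end{proof}

The term $A_v$ can be much larger than $D_v$. The optimality of $(x,y)$ bounds it in total.

\begin{lemma}\label{lem:dual}
$\sum_v\omega_vA_v\le\theta F+C$.
\end{lemma}
\begin{proof}
Take an optimal dual solution of \eqref{eq:lp}. Let $\beta_{ij}\ge0$ and $\gamma_i\ge0$ be the multipliers of $x_{ij}\le y_i$ and $\sum_jx_{ij}\le u_iy_i$. Let $\alpha_j$ be the multiplier of the equality constraint minus that of $\sum_ix_{ij}\le1$. Dual feasibility and complementary slackness give
\[
\alpha_j=d(i,j)+\beta_{ij}+\gamma_i\ \text{ if }x_{ij}>0,
\qquad
\sum_j\beta_{ij}+u_i\gamma_i\le\theta f\ \text{ if }y_i<1.
\]
Let $v$ be an anchored piece of $j$. The first relation, applied to the anchor, shows that $A_v\le\alpha_j$. Every other facility $i$ in the support of $v$ has $y_i=v_i<1$ and $A_v\le d(i,j)+\beta_{ij}+\gamma_i$. Averaging with weights $v_i$ gives $A_v\le D_v+\sum_{i:y_i<1}v_i(\beta_{ij}+\gamma_i)$. This holds trivially for plain pieces too. Therefore
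\[
\sum_v\omega_vA_v\le C+\sum_{i:y_i<1}\sum_jx_{ij}(\beta_{ij}+\gamma_i)
\le C+\sum_{i:y_i<1}y_i\Big(\sum_j\beta_{ij}+u_i\gamma_i\Big)\le C+\theta F.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rent}]
Since $z=0$, every piece has total mass one. Assign each client according to $\sum_v\omega_vX^v$, summed over its pieces. By Lemma~\ref{lem:piece}, this is always a fractional assignment, its expectation is $x$, and $H\ne\emptyset$. Hence
\[
\E[\val_H(\emptyset)]\le C+\sum_{i,j}x_{ij}\frac f{u_i}+2\sum_v\omega_v\Big(D_v+\frac{A_v}{10}\Big)\le F+3C+\frac{\theta F+C}5.\qedhere
\]
\end{proof}

\section{\ucflo Algorithm and Analysis}\label{sec:outliers}
When $z>0$, a plain piece may have total mass less than one. Lemma~\ref{lem:label}(a) still applies, with the missing mass placed on $\perp$, but the number of served clients becomes random. We will serve slightly more than necessary in expectation and choose the numbers $M_k$ to make the variance small.

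Fix $0<\epsilon\le1/2$ and let $\delta=\epsilon^3/16$. The algorithm evaluates every set of at most $3/(\epsilon\delta)$ facilities, in addition to computing the solution described below, and returns the best. We may therefore assume that $3f/\delta\le\epsilon F^*$.

\subsection{Choosing the Hubs}
Solve \eqref{eq:lp}, compute the pieces, and set $w_i=\min\{1,(1+\epsilon)y_i\}$. Ignore pieces of mass zero. For pieces of mass one, define $X^v$ by Lemma~\ref{lem:piece}. For a piece of mass $\mu\in(0,1)$, set
\[
p^v_i=v_i\cdot\min\{1+\epsilon,\ 1/\mu\}\le w_i,
\]
and place the remaining probability on $\perp$. Let $X^v$ be given by Lemma~\ref{lem:label}(a) for $p^v$. Such a piece is plain, so $X^v_i\le v_i/y_i$ again holds. Call the piece \emph{partial} if $p^v_\perp>0$.

Let $b_i=\sum_{v\text{ partial}}\omega_vp^v_i$, let $b_\infty=0$, and let $W=b(V_F)$. The partial pieces serve $W/(1+\epsilon)$ clients in the LP solution. All other nonzero pieces are now served in full. If $W=0$, we run {\bf select}$(w,\emptyset)$ with $M_k=1$. Otherwise we run {\bf select}$(w,H_0)$ with
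\[
H_0=\{i:b_i>\delta W\},\qquad
M_k=1+\frac{I_k}{\delta W},\qquad\text{where}\quad
I_k=\frac{b_k}{w_k}+\sum_{i\in U}\kappa_{ik}b_i.
\]
Since $\sum_kw_k\kappa_{ik}=1$, we have
\begin{equation}\label{eq:impact}
\sum_{k\in U\cup\{\infty\}}w_kI_k=2b(U).
\end{equation}
Thus $\Lambda\le n+1+2/\delta$, and the expected number of iterations is polynomial. An iteration adds a hub with probability at most $\big(w(U)+2b(U)/(\delta W)\big)/\Lambda$. Using \eqref{eq:time} and $|H_0|\le1/\delta$, we get
\begin{equation}\label{eq:hubs}
\E[f|H|]\le(1+\epsilon)F+3f/\delta\le(1+\epsilon)F+\epsilon F^*.
\end{equation}

\subsection{Serving Enough Clients}
Let $\bar X^v$ be the expectation of $X^v$ over the private coins, given the run of {\bf select}. The amount served by the partial pieces is
\[
Z=\sum_{v\text{ partial}}\omega_v(1-\bar X^v_\perp).
\]
Call the run \emph{successful} if $Z\ge W/(1+\epsilon)$. The algorithm can test this. Indeed, $\bar X^v_\perp$ is the probability that no hit occurs, multiplied by the final value of $\nu_\perp$ in that case. Both factors can be computed by following the run.

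\begin{lemma}\label{lem:success}
A run is successful with probability at least $1-\epsilon$.
\end{lemma}
\begin{proof}
Assume $W>0$, as the claim is otherwise trivial. Define $Z_\tau$ like $Z$, using the distributions $\pi$ after $\tau$ iterations, averaged over the private coins. The proof of Lemma~\ref{lem:label}(a) shows that $(Z_\tau)$ is a bounded martingale with $Z_0=W$.

Consider an iteration with pivot $k$. A partial piece $v$ has a hit with probability at most $p^v_k/(w_kM_k)$, and a hit changes $\pi_\perp$ by at most one. Without a hit, $\pi_\perp$ changes by at most the $p^v$-mass of the removed facilities. Hence
\[
|\Delta Z_\tau|\le Y:=\frac{b_k}{w_kM_k}+\sum_{i\text{ removed}}b_i.
\]
Given the past and $k$, the mean of $Y$ is $I_k/M_k\le\delta W$. The removals are independent and $b_i\le\delta W$ on $U$, so the variance of $Y$ is at most $\delta W\cdot I_k/M_k$. Its second moment is therefore at most $2\delta W\cdot I_k/M_k$.

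Averaging over $k$ and using \eqref{eq:impact}, the conditional second moment of $\Delta Z_\tau$ is at most $4\delta W\,b(U)/\Lambda$. Martingale increments are orthogonal, so \eqref{eq:time} gives $\mathrm{Var}(Z)\le4\delta W^2$. Failure requires $W-Z>\epsilon W/2$. By Chebyshev's inequality, this has probability at most $16\delta/\epsilon^2=\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ucflo}]
Repeat {\bf select} until a run is successful, and apply Lemma~\ref{lem:greedy} to its hubs.

For a single run, assign each client according to $\sum_v\omega_v\bar X^v$, summed over its pieces. This respects all capacities. Let $K\ge0$ be its cost under the objective defining $\val_H(\emptyset)$. Each piece has been scaled by at most $1+\epsilon$, so the calculation in the proof of Theorem~\ref{thm:rent} gives
\[
\E[K]\le(1+\epsilon)\Big(F+3C+\frac{\theta F+C}5\Big).
\]
In a successful run the assignment serves at least $|V_C|-z>0$ clients. Then $H\ne\emptyset$, since $K$ is finite. Scaling the assignment down to serve exactly $|V_C|-z$ clients shows that $\val_H(\emptyset)\le K$.

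By Lemma~\ref{lem:success}, conditioning on success increases the expectation of a nonnegative variable by a factor of at most $1/(1-\epsilon)$. Combining this with \eqref{eq:hubs}, the calculation in \eqref{eq:combine}, and Lemma~\ref{lem:greedy} bounds the expected cost by
\[
\frac{(1+\epsilon)\rho+\epsilon}{1-\epsilon}\cdot\cost(S^*).
\]
Rescaling $\epsilon$ completes the proof.
\end{proof}

\section{Limits of the Analysis}
We do not claim that $\rho$ is tight for our algorithm. If there are no anchored pieces, the last term of Theorem~\ref{thm:rent} disappears. For $R\ln R=1$ and $\theta=(R+1)/3$, the resulting bound would be $1+2/R<2.135$.

The factor $2$ is an obstacle in two ways. First, consider one facility of capacity $u$ with $u$ clients at its location. The optimum is $f$, but the upper bound in Lemma~\ref{lem:pack} is $2f$ for every choice of $H$ and $S$. Second, consider two facilities of capacity $u$ and $u+1$ clients, all at one location. The optimum is $2f$, while the natural relaxation, namely \eqref{eq:lp} with $\theta=1$, has value $(1+1/u)f$.

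We have not been able to obtain a $2$-approximation for \ucfl. It also remains open whether \ucfl is harder to approximate than the uncapacitated problem.

\appendix
\section{The Gain from Buying One Facility}\label{app:add}
\begin{proof}[Proof of Lemma~\ref{lem:add}]
Build a network with a unit-capacity arc from a source to each client, and an arc of cost $d(i,j)$ from each client $j$ to each facility $i$. Join each facility $i$ to a new node $i'$ by an arc of capacity $u_i$. Join $i'$ to the sink by two parallel arcs: a \emph{paid} arc of cost $f/u_i+2d(i,H)$ and a \emph{free} arc. Unspecified costs are zero and unspecified capacities are infinite.

Then $\val_H(S)$ is the least cost of a flow of value $|V_C|-z$ that uses free arcs only for facilities in $S$. Let $\xi$ be such a flow of minimum cost. The optimal solution gives a flow $\xi^*$ of the same value and of cost $C^*$, which enters the sink only along free arcs of $S^*$.

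Decompose $\xi^*-\xi$ into flows around simple cycles that agree with it in sign on every arc. Adding any subcollection of them to $\xi$ respects all capacities. A simple cycle visits the sink at most once, so it increases the flow on at most one free arc. For $i\in S^*-S$, let $c_i$ be the total cost of the cycles that increase the flow on the free arc of $i$. Adding these cycles to $\xi$ shows that $\val_H(S\cup\{i\})\le\val_H(S)+c_i$.

The remaining cycles use no free arc outside $S$, so their total cost is nonnegative by the optimality of $\xi$. Hence $\sum_{i\in S^*-S}c_i\le C^*-\val_H(S)$, and the lemma follows.
\end{proof}

\end{document}
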